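# Existence of self-similar profiles for the EDQNM model of decaying turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the inviscid EDQNM equation, a standard spectral closure for three-dimensional isotropic turbulence, has a self-similar solution with a $k^4$ spectrum at small wavenumbers and Kolmogorov's scaling at large ones. Its energy decays like $t^{-n}$ with $2/3<n<10/7$, so more slowly than Kolmogorov's decay law predicts. We also construct self-similar solutions with a permanent infrared spectrum $k^s$ for every $s$ between $-1$ and a threshold $s_*\in(0,4)$, and we show that there are none for $s$ close to $4$.

**Contents.** 1. Introduction. 2. Moment estimates. 3. Uniform estimates. 4. Existence of self-similar profiles. 5. Conclusion and perspectives. Appendix A. The angular estimate. Appendix B. The case of weak damping.

## 1. Introduction

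The rate at which isotropic turbulence loses its energy is a classical question of fluid mechanics. The traditional answer assumes that the energy spectrum is self-similar and that its behaviour $Lk^s$ at small wavenumbers does not change in time. This assumption, the *permanence of large eddies*, gives the decay law $t^{-2(s+1)/(s+3)}$. The case $s=4$ is Kolmogorov's law $t^{-10/7}$ [10], and $s=2$ is Saffman's law $t^{-6/5}$ [19]. Proudman and Reid [17] found, however, that nonlinear interactions feed the small wavenumbers at a rate proportional to $k^4$, which puts the first law in doubt. We refer to [18] for recent simulations.

Much of the present picture comes from the ***eddy-damped quasi-normal Markovian*** (EDQNM) model [15, 16, 11]. Lesieur and Schertzer [12] observed numerically that its solutions become self-similar, and that a $k^4$ spectrum decays approximately like $t^{-1.38}$. This exponent is not given by dimensional analysis or by a conservation law. Eyink and Thomson [7] then predicted a threshold, numerically close to $3.45$: self-similar decay with permanent large eddies should occur for $s$ below it, and should be impossible for $s$ between it and $4$.

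Related results are available for simpler models. Eyink and Xin [8] determined all self-similar solutions of the linear Kraichnan model, where such a threshold occurs, and a similar phenomenon was found for Burgers turbulence in [9]. The Markovian closure of the Burgers equation was analysed in [3]. Self-similar solutions have been studied for the dyadic model [2] and for Leith's diffusion model [14], where the problem reduces to a recursion or an ordinary differential equation. For the EDQNM equation itself, as far as we know, no self-similar decaying solution has been proved to exist. We construct such solutions here.

### 1.1. The EDQNM equation

At zero viscosity, the energy spectrum $E(t,k)\ge0$ satisfies

$$\partial_tE(k)=\iint_{\Delta_k}\theta\,(xy+z^3)\,E(q)\big[k^2E(p)-p^2E(k)\big]\frac{dp\,dq}{q}.\tag{1.1}$$

Here $\Delta_k$ is the set of $(p,q)$ such that $k,p,q$ are the sides of a triangle, and $x,y,z$ are the cosines of the interior angles opposite to $k,p,q$. The relaxation time of the triad is

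$$\theta=t\,\Theta\big(t(\mu_k+\mu_p+\mu_q)\big),\qquad \mu_k=\Big(\int_0^kp^2E(p)\,dp\Big)^{1/2}.$$

Throughout the paper we assume that, for some $a>0$,

$$\Theta(m)\text{ is nonincreasing},\qquad m\Theta(m)\text{ is nondecreasing},\qquad \frac1{1+am}\le\Theta(m)\le\frac1{am}.\tag{1.2}$$

In particular, $\Theta$ is continuous on $(0,\infty)$. These assumptions cover both usual versions of the model, $\Theta(m)=(1-e^{-am})/(am)$ as in [5] and $\Theta(m)=1/(am)$ as in [13], for every value of the damping constant $a$.

### 1.2. Scaling solutions

Given $s>-1$, we look for solutions of the form

$$E(t,k)=t^{-\beta s}\,G(t^\beta k),\qquad \beta=\frac2{s+3}.\tag{1.3}$$

Their length scale grows like $t^\beta$, and their energy is

$$\int_0^\infty E(t,k)\,dk=t^{-n}\int_0^\infty G(k)\,dk,\qquad n=\frac{2(s+1)}{s+3}.$$

The function (1.3) solves (1.1) if and only if

$$\beta\,(kG'-sG)=T[G],\tag{1.4}$$

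where $T[G]$ is the right-hand side of (1.1) for $E=G$ and $t=1$. From now on, $\mu$ is computed from $G$ and $\theta=\Theta(\mu_k+\mu_p+\mu_q)$.

**Definition 1.1.** A nonnegative $G\in L^1(0,\infty)$ is *admissible* if $\int_1^\infty\mu_kk^{-2}dk<\infty$. A *profile with exponent* $s>-1$ is a nonzero admissible solution $G\in C^1(0,\infty)$ of (1.4) with $\beta=2/(s+3)$. It is a *Batchelor profile* if $k^{-s}G(k)\to0$ as $k\to0$.

Admissibility makes the integrals in $T[G]$ converge absolutely at large wavenumbers. It holds whenever $G$ has a finite moment of some positive order. Equation (1.4) is invariant under $G\mapsto\ell^3G(\ell\,\cdot)$, so we may normalize a profile by $\int G=1$.

### 1.3. Notations

Integrals without limits are over $(0,\infty)$. We write $f_\pm=\max(\pm f,0)$ and $F(k)=\int_0^kG$. We often use

$$\frac{k^2G(k)}{\mu_k}=2\mu_k',\qquad \int_k^\infty\frac{\mu'_q}{q}\,dq\le\int_k^\infty\frac{\mu_q}{q^2}\,dq .$$

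On the set $\{\mu=0\}$ the functions $G$ and $F$ vanish almost everywhere, and expressions containing them as a factor are taken to be zero. The letters $c,C$ denote positive constants that may change from line to line.

### 1.4. Strategy and main results

We treat the exponent $s$ as an unknown, determine it from the normalization of $G$, and solve a truncated problem by a fixed point theorem. Fixed point constructions of self-similar profiles are familiar in kinetic theory [6]. Bagland and Lods [1] used one for ballistic annihilation, where the scaling coefficients also depend on the profile and are controlled by Povzner-type inequalities [4].

Our main task is to find an inequality of this type for $T$, expressing that energy moves on average towards large wavenumbers. There are two obstacles. The coefficient $xy+z^3$ changes sign. In addition, $\theta$ decreases with $k$ in a way that depends on the unknown spectrum, so a given pair of modes can send its energy backwards. Section 2 shows that such pairs cannot dominate.

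**Theorem 1.2.** *For every admissible $G$ and all $k,K>0$,*

$$-\int\frac{T[G](p)}{p+K}\,dp\ \ge\ \frac1{3000}\,\frac{\Theta(\mu_k)\,\mu_k^4}{k(k+K)^2}.$$

In Section 3 we deduce estimates that are uniform in the truncation. They also describe every profile.

**Theorem 1.3.** *There is $s^*<4$, depending only on $a$, such that every profile $G$ has exponent $s\le s^*$. Moreover:*

1. *$G$ is positive, and $c\,k^{-2/3}\le\int_k^\infty G\le C\,k^{-2/3}$ for $k\ge1$.*
2. *The limit $L=\lim_{k\to0}k^{-s}G(k)$ exists and is finite.*
3. *If $G$ is a Batchelor profile, then $s>0$ and*
$$\lim_{k\to0}\frac{G(k)}{k^4}=\frac{14}{15\,\beta(4-s)}\int\Theta(2\mu_p)\frac{G(p)^2}{p^2}\,dp\in(0,\infty).$$

Part 1 is the $k^{-5/3}$ law in integrated form. The integral in part 3 is the backscatter coefficient known from formal expansions [12, 11]. Our main result is proved in Section 4.

**Theorem 1.4.** *Assume (1.2).*

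1. *Batchelor profiles exist, and their exponents have a minimum $s_*\in(0,4)$. The corresponding solutions (1.3) have decay exponent*
$$\frac23<n<\frac{10}7 .$$
2. *For every $s\in(-1,s_*)$ and every $L>0$, there is a profile with exponent $s$ such that $G(k)\sim Lk^s$ as $k\to0$.*

**Remark 1.5.** In the first case $E(t,k)\sim C\,t^{\beta(4-s)}k^4$ as $k\to0$, so the coefficient of $k^4$ (Loitsyansky's integral, up to a constant) grows like a positive power of time. In the second case $E(t,k)\sim Lk^s$ as $k\to0$ for every $t$, so the large eddies are permanent.

Saffman's case $s=2$ is covered when $s_*>2$. We prove this inequality only for weak damping, in Appendix B.

**Theorem 1.6.** *There is an absolute constant $a_0>0$ such that $s_*>2$ whenever (1.2) holds with $a\le a_0$ and $\Theta\le1$. In this case a self-similar solution obeying Saffman's law exists, and every Batchelor profile has $6/5<n<10/7$.*

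## 2. Moment estimates

### 2.1. Gain and loss terms

Set $B(k,p,q)=kp(xy+z^3)$. This function is symmetric in $(k,p)$, and $|B|\le2kp$. Put $\xi=-x$, so that $k^2=p^2+q^2+2pq\xi$. The identity $xy+z^3=\sqrt{(1-x^2)(1-y^2)}-z(1-z^2)$ and the law of sines give

$$B(k,p,q)=(1-\xi^2)\,b(k,p,q),\qquad b(k,p,q)=p^2-\frac{q^2}2-\frac{q^2(p^2-q^2)}{2k^2}.\tag{2.1}$$

Consequently,

$$A:=B(k,p,q)+B(k,q,p)=(1-\xi^2)\Big(\frac{p^2+q^2}2+\frac{(p^2-q^2)^2}{2k^2}\Big).$$

We have $p^2(1-\xi^2)\le k^2$ and $4p^2q^2(1-\xi^2)=(k^2-(p-q)^2)((p+q)^2-k^2)$. For $q\le p$ it follows that

$$0\le A\le3k^2,\qquad\text{and}\qquad A\ge k^2/2\ \text{ if } k\le q\text{ and }p-q\le k/2.\tag{2.2}$$

Since $d\xi=k\,dk/(pq)$, we can write $T[G]=\Gamma-\Lambda G$, where

$$\Gamma(k)=k\iint_{\Delta_k,\ q<p}\theta A\,\frac{G(p)G(q)}{pq}\,dp\,dq\ge0,\qquad \Lambda(p)=\int G(q)\int_{-1}^1\theta B(k,p,q)\,d\xi\,dq.$$

We shall not need a sign for $\Lambda$.

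**Lemma 2.1.** *If $G$ is admissible, then*

$$|\Lambda(p)|\le\frac{16}a\Big(\frac{p^2F(p)}{\mu_p}+p\int_p^\infty\frac{\mu_q}{q^2}\,dq\Big),\tag{2.3}$$

$$\Gamma(k)\le\frac{12}a\,\frac{k^2F(k)}{\mu_k}\sup_{[k/2,2k]}G+\frac6a\,k^3\int_k^\infty\frac{\mu_q'}{q^4}\Big(\int_q^{q+k}G\Big)dq.\tag{2.4}$$

*The first bound remains true with $|B|$ in place of $B$ in the definition of $\Lambda$. Furthermore, if $|\psi(k)|\le C/(1+k)$, then $\psi\Gamma$ and $\psi\Lambda G$ are integrable and*

$$-\int\psi\,T[G]=\iint_{q<p}G(p)G(q)\int_{-1}^1\theta\,W_\psi\,d\xi\,dq\,dp,\tag{2.5}$$

*where $W_\psi=B(k,p,q)(\psi(p)-\psi(k))+B(k,q,p)(\psi(q)-\psi(k))$.*

*Proof.* For (2.3), use $|B|\le4p\max(p,q)$ and $\theta\le1/(a\max(\mu_p,\mu_q))$.

For (2.4), use $A\le3k^2$. When $q\le k$, the variable $p$ ranges over a subinterval of $[k/2,2k]$ of length at most $2q$, and $\theta\le1/(a\mu_k)$. When $q>k$, we have $p\in[q,q+k]$ and $\theta\le1/(a\mu_q)$.

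For $q<p$, each of the four terms of $\theta W_\psi$ is bounded by $Cp^2/((1+p)\mu_p)$. Since
$$\int\frac{p^2G(p)}{(1+p)\mu_p}\,dp=2\int\frac{\mu_p}{(1+p)^2}\,dp<\infty,$$
Fubini's theorem gives (2.5). ∎

### 2.2. A Povzner-type inequality

The following estimate for one pair of modes is proved in Appendix A.

**Lemma 2.2.** *Let $0<q<p$, $K>0$ and $\psi(k)=1/(k+K)$. Let $\theta$ be any nonincreasing function of $k\in[p-q,p+q]$ with $0\le\theta_1\le\theta\le\theta_0$. Then, for some $\lambda\in[0.07,\,0.16]$,*

$$\int_{-1}^1\theta\,W_\psi\,d\xi\ge\frac43\,\frac{pq^2}{(p+K)^2}\,\lambda\,(3\theta_1-\theta_0).$$

A pair can therefore contribute with the wrong sign only if $\mu$ grows considerably between $p$ and $2p$. We now bound the weight of such pairs.

*Proof of Theorem 1.2.* We may assume $G\ne0$. For $q<p$ with $\mu_p>0$, set

$$U=\frac{\mu_q}{\mu_p},\qquad X=\frac{\mu_{2p}}{\mu_p},\qquad Y=\frac{1+U}{1+U+X},\qquad \theta_0=\Theta(\mu_p+\mu_q).$$

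By (1.2), $Y\theta_0\le\theta\le\theta_0$. Let $w(p)=p^{-1}(p+K)^{-2}$, and consider the measure

$$d\pi=\mathbf 1_{q<p}\,w(p)\,\theta_0\,p^2G(p)\,q^2G(q)\,dq\,dp .$$

Its total mass $\mathcal J$ is finite, because $\theta_0\le1/(a\mu_p)$ and $\mu_p\le Cp$. Write $\mathbb P$ and $\mathbb E$ for probability and expectation under $\pi/\mathcal J$. By (2.5) and Lemma 2.2,

$$-\int\psi\,T[G]\ge\tfrac43\,\mathcal J\,\mathbb Ef(Y),\qquad f(y)=0.07\,(3y-1)-0.09\,(1-3y)_+ .\tag{2.6}$$

Note that $f$ is increasing.

*Step 1: the law of $X$.* The $p$-marginal of $\pi$ is $w(p)\,d\Phi(\mu_p)$, where

$$\Phi(m)=m^4\iint_{0<v<u<1}4uv\,\Theta(m(u+v))\,dv\,du.$$

By (1.2), $\Phi(m)/m^3$ is nondecreasing and $\Phi(m)\ge m^4\Theta(m)/4$. In particular,

$$\mathcal J\ge\tfrac14\,w(k)\,\Theta(\mu_k)\mu_k^4\qquad\text{for every }k>0.\tag{2.7}$$

Let $R\ge1$. If $p\le k$ and $X(p)>R$, then $\mu_p<\mu_{2k}/R$. Writing $w(p)=\int_p^\infty|w'|$, we obtain

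$$\pi(X>R)\le\int|w'(k)|\,\Phi(\mu_{2k}/R)\,dk\le\frac1{R^3}\int w(p/2)\,d\Phi(\mu_p)\le\frac{8\mathcal J}{R^3}.$$

Thus $X$ is stochastically smaller than $2/V$, where $V$ has density $3v^2$ on $(0,1)$.

*Step 2: the law of $U$.* Given $p$, the density of $U$ on $(0,1)$ is proportional to $u\,\Theta(\mu_p(1+u))$. Its ratio to $u/(1+u)$ is nondecreasing. Hence, given $p$, the variable $U$ is stochastically larger than a variable $U_0$ with density

$$\frac{u}{\kappa(1+u)},\qquad \kappa=1-\log2.$$

Now $X$ depends only on $p$, and $Y$ increases with $U$ and decreases with $X$. Therefore $\mathbb Ef(Y)\ge\mathbb Ef(Y_0)$, where $Y_0=(1+U_0)/(1+U_0+2/V)$ with $U_0$ and $V$ independent.

*Step 3: computation.* Jensen's inequality for the probability density $8uv^3$ gives

$$\mathbb EY_0=\frac3{8\kappa}\int_0^1\!\!\int_0^1\frac{8uv^3\,du\,dv}{(1+u)v+2}\ge\frac3{8\kappa}\,\frac1{\frac53\cdot\frac45+2}=\frac9{80\kappa}.$$

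So $\mathbb E(3Y_0-1)>0.099$. Next, $\mathbb E(1+U_0)^{-3}=1/(12\kappa)$, whence $\mathbb P(Y_0<y)\le\frac2{3\kappa}\big(\frac y{1-y}\big)^3$. Since $u/(1+u)^2\le2/9$ on $[0,1/2]$,

$$\mathbb E(1-3Y_0)_+=3\int_0^{1/3}\mathbb P(Y_0<y)\,dy\le\frac2\kappa\int_0^{1/2}\frac{u^3\,du}{(1+u)^2}\le\frac1{54\kappa}<0.061 .$$

Thus $\mathbb Ef(Y)>0.07\cdot0.099-0.09\cdot0.061>10^{-3}$. The theorem follows from (2.6) and (2.7). ∎

## 3. Uniform estimates

We treat the truncated and the full equation together. For $0<\eta\le1/4$ let $I_\eta=[\eta,1/\eta]$, and let $I_0=(0,\infty)$. An *$\eta$-profile* is an admissible $G\in C^1(I_\eta)$, extended by zero, that satisfies $\int G=1$ and solves (1.4) on $I_\eta$ with $\beta=2/(s+3)$. We set $j=\eta G(\eta)$ if $\eta>0$, and $j=0$ if $\eta=0$.

On $I_\eta$ the equation reads

$$\beta\big[(kG)'-(s+1)G\big]=\Gamma-\Lambda G.\tag{3.1}$$

Outside $I_\eta$ we have $T[G]=\Gamma\ge0$. Multiplying (3.1) by $1/(k+K)$, integrating by parts and applying Theorem 1.2, we find that for all $k,K>0$,

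$$\frac1{3000}\frac{\Theta(\mu_k)\mu_k^4}{k(k+K)^2}\le\beta\Big[\frac j{\eta+K}+\int\Big(\frac{s+1}{p+K}-\frac p{(p+K)^2}\Big)G(p)\,dp\Big].\tag{3.2}$$

The upper boundary term has a favourable sign and has been dropped. When $\eta=0$ there is no lower boundary term, since $\liminf_{k\to0}kG(k)=0$. This derivation is valid for any real $s$ and any $\beta>0$.

In the rest of this section, $0<\sigma\le1/4$ and $-1+\sigma\le s\le1/\sigma$. The constants in Lemmas 3.1 and 3.2 depend only on $a$ and $\sigma$.

### 3.1. Integral bounds

**Lemma 3.1.** *Every $\eta$-profile satisfies, for all $k>0$,*

$$\mu_k\le\min(k,Ck^{2/3}),\qquad\int_k^\infty G\le Ck^{-2/3},\qquad F(k)\le Ck^{\sigma/2},\tag{3.3}$$

$$\frac{k^2F(k)}{\mu_k}\le C(k+k^2),\qquad|\Lambda(k)|\le C(k^{2/3}+k^2).\tag{3.4}$$

*Proof.* The normalization gives $\mu_k\le k$. Taking $K=k$ in (3.2) gives $\mu_k^4\le C(1+j)k^2(1+a\mu_k)$. Together these imply $\mu_k\le C(1+j)^{1/3}k^{2/3}$ for all $k$. By (2.3),

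$$\int_0^k|\Lambda|G\le C(1+j)^{1/3}k^{2/3}F(k).$$

Integrating (3.1) and dropping $\Gamma$, we get

$$j+\sigma F(k)\le kG(k)+C(1+j)^{1/3}k^{2/3}F(k),\qquad k\in I_\eta.\tag{3.5}$$

Integration over $(1/2,1)$ yields $j\le C(1+j)^{1/3}$, so $j\le C$. This proves the bound on $\mu$. The second bound in (3.3) follows from $\int_k^\infty G\le2\int_k^\infty\mu_p^2p^{-3}dp$.

By (3.5), there is now $k_0=k_0(a,\sigma)>0$ such that $\frac\sigma2F(k)\le kG(k)$ on $(0,k_0]$. Hence $k^{-\sigma/2}F(k)$ is nondecreasing there, which completes (3.3). For $k\le k_0$, the same inequality gives

$$\mu_k^2\ge\frac\sigma2\int_0^kpF(p)\,dp=\frac\sigma4\big(k^2F(k)-\mu_k^2\big),$$

so $k^2F(k)\le C\mu_k^2$. For $k\ge k_0$ we have $F(k)\le F(k_0)+\mu_k^2/k_0^2\le C\mu_k^2$. Since $F\le F^{1/2}$, the first bound in (3.4) follows. The second is then a consequence of (2.3). ∎

### 3.2. Pointwise bounds

By (3.4), we may define

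$$e(k)=\exp\Big(\frac1\beta\int_0^k\Lambda(p)\frac{dp}p\Big),\qquad Z(k)=k^{-s}e(k)G(k).$$

We have $e(0+)=1$ and $c\le e\le C$ on $(0,3]$. Equation (3.1) becomes

$$Z'(k)=\beta^{-1}k^{-s-1}e(k)\Gamma(k)\ge0\qquad\text{on }I_\eta.\tag{3.6}$$

**Lemma 3.2.** *Every $\eta$-profile has the following properties.*

1. *$G(k)\le Ck^s$ for $k\le2$, and $G(k)\le Ck$ for $1\le k\le1/\eta-1$.*
2. *If $G(k)\le Mk^\gamma$ on $(0,2]$, with $M\ge1$ and $-1\le\gamma\le1/\sigma$, then $\Gamma(k)\le CM(k^{\gamma+1/2}+k^4)$ for $\eta<k\le1$.*
3. *There is $k_1=k_1(a,\sigma)\in(0,1]$ such that*
$$c\int_\eta^kp^{3-s}\,dp\le k^{-s}G(k)\le C\qquad\text{for }\eta<k\le k_1.\tag{3.7}$$

*Proof.* (1) By (3.6), $Z(k)\le Z(k')$ for $k\le k'$ in $I_\eta$. For $k\le2$, average this inequality over $k'\in(2,3)$. For $k\ge1$, average over $k'\in(k,k+1/k)$, where $e(k')/e(k)\le C$ by (3.4). In both cases conclude with $\int G=1$.

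(2) By (3.4), the first term in (2.4) is at most $CMk^{\gamma+1}$. In the second term, consider first $k\le q\le1$. There $\int_q^{q+k}G\le CMkq^\gamma$, and

$$k^4q^{\gamma-4}\le q^{-1/2}(k^{\gamma+1/2}+k^4),\qquad\int_0^1\mu_q'\,q^{-1/2}dq\le2 .$$

For $q\ge1$ we claim that $\int_q^{q+k}G\le Ckq$. This follows from (1) if $q\le1/\eta-2$. Otherwise $kq\ge1/2$, and the integral is at most $1$. So the range $q\ge1$ contributes at most $Ck^4\int_1^\infty\mu'_qq^{-3}dq\le Ck^4$.

(3) By (3.3), there are $k_1\le1\le k_2$, depending only on $a$ and $\sigma$, with $\int_{k_1}^{k_2}G\ge1/2$. For $k\le k_1$, divide $[k_1,k_2]$ into at most $C/k$ intervals of length at most $k/2$. In $\Gamma(k)$, keep only the pairs $p,q$ lying in the same interval. For these, $\theta\ge1/(1+3ak_2)$ and $A\ge k^2/2$ by (2.2). The Cauchy–Schwarz inequality gives $\Gamma(k)\ge ck^4$. Now integrate (3.6) and use (1). ∎

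### 3.3. Proof of Theorem 1.3

Normalize $G$, so that it is a $0$-profile, and choose $\sigma$ according to $s$. By (3.7), $s<4$. If $s\ge0$, we can then take $\sigma=1/4$, and (3.7) gives $ck_1^4/(4-s)\le C$ with constants depending only on $a$. This proves the existence of $s^*$.

The function $Z$ is nondecreasing, and it is positive near $0$ by (3.7). Hence $G>0$ and $L=Z(0+)$ exists.

*Large wavenumbers.* The upper bound is in (3.3). For the lower bound, take $\psi(k)=(1-k/K)_+$. By (3.1),

$$-\int\psi\,T[G]=\beta\int\big((s+1)\psi+k\psi'\big)G\ \longrightarrow\ \beta(s+1)>0\qquad(K\to\infty).$$

Let $q<p$. If $q\ge K$, then $W_\psi=-A\psi(k)\le0$. If $q<K$, the first term of $W_\psi$ is at most $4p^2q/K$ and vanishes for $p\ge2K$, while the second is at most $4pq\min(1,p/K)$. Hence $W_\psi\le12p^2q/\max(p,K)$, and (2.5) gives

$$-\int\psi\,T[G]\le C\int_0^KqG(q)\,dq\int_K^\infty\frac{\mu_p}{p^2}\,dp\le CK^{-1/3}\int_0^KqG(q)\,dq .$$

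By (3.3), $\int_0^kqG(q)\,dq\le Ck^{1/3}$. For large $K$ and $k<K$ we conclude that

$$cK^{1/3}\le Ck^{1/3}+K\int_k^\infty G .$$

Taking $K$ to be a large fixed multiple of $k$ proves the lower bound for large $k$. Positivity extends it to all $k\ge1$.

*Batchelor profiles.* Suppose $L=0$. By (3.6),

$$G(k)=\frac{k^s}{\beta e(k)}\int_0^kp^{-s-1}e(p)\Gamma(p)\,dp.\tag{3.8}$$

If $G=O(k^\gamma)$ at $0$ with $s\le\gamma\le4$, then Lemma 3.2(2) and (3.8) give $G=O(k^{\min(\gamma+1/2,\,4)})$. Starting from $\gamma=s$, we reach $G(k)\le C\min(k^4,k)$ in finitely many steps. In particular $G(p)/p$ is integrable. Letting $K\to0$ in (3.2), we obtain $s\int G(p)\,dp/p>0$, so $s>0$.

As $k\to0$, the part $q\le k$ of $\Gamma(k)$ is $O(k^5)$. With $p=q+ku$, the remaining part equals

$$k^4\int_k^\infty\!\!\int_0^1\theta\,\frac A{k^2}\,\frac{G(q+ku)G(q)}{(q+ku)\,q}\,du\,dq .$$

Here $\theta\to\Theta(2\mu_q)$ and $A/k^2\to(1-u^2)(1+2u^2)$, whose integral over $(0,1)$ is $14/15$. The integrand is dominated by the integrable function $C\mu'_q\min(1,q^{-3})$. Thus

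$$\frac{\Gamma(k)}{k^4}\to\frac{14}{15}\int\Theta(2\mu_q)\frac{G(q)^2}{q^2}\,dq,$$

and (3.8) completes the proof. ∎

## 4. Existence of self-similar profiles

### 4.1. Truncated equation

**Proposition 4.1.** *Let $\bar s\in(-1,4]$ and $0<\eta\le1/4$. There is an $\eta$-profile $G$ whose exponent $s$ satisfies one of the following:*

- *(a) $s=\bar s$;*
- *(b) $-\eta^4\le s<\bar s$ and $G(\eta)=\eta^5$.*

*Proof.* Consider the closed convex set

$$\mathcal Z=\Big\{g\in C(I_\eta):\ g\ge0,\ \int g=1\Big\}\times[2/7,1].$$

Let $\Gamma[g]$ and $\Lambda[g]$ be the gain term and loss rate of $g$, extended by zero. We have $\theta\le1/(a\mu_q)$, $\mu\le1/\eta$, and

$$\int_{\{\mu_q\le\varepsilon\}}\frac{g(q)}{\mu_q}\,dq\le\frac{2\varepsilon}{\eta^2}\qquad(\varepsilon>0).$$

Hence $\Gamma[g]$ and $\Lambda[g]$ are continuous on $I_\eta$ and bounded independently of $g$. They also depend continuously on $g$ in the uniform norm. Indeed, this is clear when $\Theta(m)$ is replaced by the bounded function $\Theta(\max(m,\varepsilon))$, and the replacement changes them by at most $C_\eta\varepsilon$.

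For $(g,\beta)\in\mathcal Z$ and $\tau\in\mathbb R$, put $s_\tau=\min(\tau,\bar s)$ and $d_\tau=\eta^5+(\tau-\bar s)_+$. Let $G_\tau$ solve the linear problem

$$\beta(kG_\tau'-s_\tau G_\tau)=\Gamma[g]-\Lambda[g]G_\tau,\qquad G_\tau(\eta)=d_\tau .$$

With $P(k,p)=\exp\big(-\beta^{-1}\int_p^k\Lambda[g](u)\,du/u\big)$, the solution is

$$G_\tau(k)=d_\tau\Big(\frac k\eta\Big)^{s_\tau}P(k,\eta)+\frac1\beta\int_\eta^k\Big(\frac kp\Big)^{s_\tau}P(k,p)\,\Gamma[g](p)\,\frac{dp}p .$$

Thus $G_\tau>0$, and $\int_{I_\eta}G_\tau$ is continuous and strictly increasing in $\tau$. It tends to $0$ as $\tau\to-\infty$ and to $\infty$ as $\tau\to\infty$, uniformly on $\mathcal Z$. There is therefore a unique $\tau$ with $\int_{I_\eta}G_\tau=1$, and it is a bounded continuous function of $(g,\beta)$. The map

$$(g,\beta)\longmapsto\Big(G_\tau,\ \frac2{\max(s_\tau,-1)+3}\Big)$$

sends $\mathcal Z$ continuously into itself. Its image is relatively compact, because the functions $G_\tau$ are bounded in $C^1(I_\eta)$. Schauder's theorem gives a fixed point $(G,\beta)$. Set $s=s_\tau$.

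If $s<\bar s$, then $G(\eta)=\eta^5$. Letting $K\to0$ in (3.2) gives $0\le\eta^5+s\int G(p)\,dp/p$. The last integral is at least $\eta$, so $s\ge-\eta^4$. In either case $s>-1$, and hence $\beta=2/(s+3)$. ∎

### 4.2. Passage to the limit

**Lemma 4.2.** *Let $G_i$ be $\eta_i$-profiles with exponents $s_i\in[-1+\sigma,4]$, where $\eta_i\to0$ and $\eta_i=0$ is allowed. A subsequence converges, locally uniformly and in $L^1$, to a profile $G$ with exponent $s=\lim s_i$. If moreover $Z_i(\eta_i+)\to0$, then $G$ is a Batchelor profile.*

*Proof.* On each compact interval of $(0,\infty)$, the functions $G_i$, $\Lambda_i$ and $\Gamma_i$ are uniformly bounded for large $i$, by Lemma 3.2(1), (3.4) and (2.4). By the equation, so is $G_i'$. We may thus assume that $s_i\to s$ and $G_i\to G$ locally uniformly. By (3.3), the convergence also holds in $L^1$, and $G$ is admissible with $\int G=1$. By (3.7), $s<4$ and $G>0$ near $0$. In particular $\mu_k>0$ for every $k>0$.

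Let $k$ range over a compact interval, and split the integrals defining $\Gamma_i(k)$ and $\Lambda_i(k)$ according to $q$. By the proof of Lemma 2.1 and (3.3), the range $q<\varepsilon$ contributes $O(\varepsilon^{\sigma/2})$ and the range $q>1/\varepsilon$ contributes $O(\varepsilon^{1/3})$. These bounds are uniform in $i$ and also hold for $G$. In the remaining range the integrands converge uniformly, since the argument of $\Theta$ stays away from $0$. So $\Gamma_i\to\Gamma$ and $\Lambda_i\to\Lambda$ locally uniformly. Then $G_i'$ converges locally uniformly as well, and $G$ is a $C^1$ solution of (1.4).

Finally, (3.6) and Lemma 3.2 with $\gamma=s_i$ give, for $\eta_i<k\le1$,

$$k^{-s_i}G_i(k)\le CZ_i(\eta_i+)+C\int_0^k\big(p^{-1/2}+p^{3-s_i}\big)dp .$$

If $Z_i(\eta_i+)\to0$, we obtain $k^{-s}G(k)\le C(k^{1/2}+k^{4-s})$, which tends to $0$ with $k$. ∎

*Proof of Theorem 1.4.* Fix $\bar s\in(-1,4]$. Apply Proposition 4.1 along a sequence $\eta_i\to0$ for which the same alternative holds. In case (b), $Z_i(\eta_i)\le C\eta_i^{5-s_i}\to0$. Lemma 4.2 therefore yields

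$$\text{a profile with exponent }\bar s,\quad\text{or a Batchelor profile with exponent at most }\bar s.\tag{4.1}$$

For $\bar s=4$, Theorem 1.3 excludes the first possibility. So Batchelor profiles exist. The set of their exponents lies in $(0,s^*]$ by Theorem 1.3, and it is closed in $\mathbb R$ by Lemma 4.2 with $\eta_i=0$. It thus has a minimum $s_*>0$. The bounds on $n$ follow from $0<s<4$.

For $\bar s<s_*$, the second possibility in (4.1) is excluded. We obtain a profile with exponent $\bar s$, which cannot be a Batchelor profile. Thus $L>0$. The scaling $G\mapsto\ell^3G(\ell\,\cdot)$ multiplies $L$ by $\ell^{\bar s+3}$, so every positive value of $L$ occurs. ∎

## 5. Conclusion and perspectives

The EDQNM equation has a self-similar solution of the type computed in [12], and no self-similar solution in the class of Definition 1.1 obeys the $t^{-10/7}$ law. Both regimes predicted in [7] occur: there are solutions with permanent large eddies for $-1<s<s_*$, and none for $s>s^*$. Several questions remain open.

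### 5.1. Uniqueness and the threshold

The fixed point argument does not give uniqueness of the Batchelor profile or of its exponent. We have also not proved that $s_*$ is the largest exponent of a profile, which is the sharp form of the prediction in [7].

### 5.2. The size of the exponent

The computations reported in [7] suggest $s_*\approx3.45$. We obtain $s_*>0$ in general, and $s_*>2$ for small $a$. Our constant $a_0$ is not explicit, so Theorem 1.6 does not settle Saffman's case for the values $a\in[0.3,0.5]$ used in practice [13].

### 5.3. Large-time behaviour

Convergence of solutions of (1.1) to the profiles is not addressed here. Theorem 1.2 holds for arbitrary admissible spectra and may be useful for that question.

## Appendix A. The angular estimate

We prove Lemma 2.2. By homogeneity, take $p=1$ and $q=r\in(0,1)$. Then $k=(1+r^2+2r\xi)^{1/2}$ ranges over $[\delta,S]$, where $\delta=1-r$ and $S=1+r$. Write

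$$\langle f\rangle=\frac34\int_{-1}^1(1-\xi^2)f\,d\xi .$$

Since $1-\xi^2\le k^2$,

$$\langle f/k\rangle\le\frac3{4r}\int_\delta^Sk^2f\,dk\qquad\text{for }f\ge0.\tag{A.1}$$

The bracket is a spherical mean in $\mathbb R^5$. The classical formula for spherical means of Riesz kernels reads $\langle k^{-2\nu}\rangle={}_2F_1(\nu,\nu-\frac32;\frac52;r^2)$, and gives

$$\langle k\rangle=1+\frac{2r^2}5-\frac{r^4}{35},\quad\langle k^{-1}\rangle=1-\frac{r^2}5,\quad\langle k^{-3}\rangle=1,\quad\langle k^{-5}\rangle=\frac1{1-r^2}.\tag{A.2}$$

For $\nu=1$, all coefficients of the series after the first are negative, and the value at $r=1$ is $3/4$. Hence

$$1-r^2/4\le\langle k^{-2}\rangle\le1.\tag{A.3}$$

Following (2.1), set

$$b_1=1-\frac{r^2}2-\frac{r^2(1-r^2)}{2k^2},\qquad b_2=r^2-\frac12+\frac{1-r^2}{2k^2},$$

$$u=\frac{b_1(k-1)+b_2(k-r)}{r^2},\qquad v=\frac{(1-r)\,b_2\,(k-r)}{r^3},\qquad\omega=\frac{1+K}{k+K}.$$

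A direct computation gives

$$W_\psi=(1-\xi^2)\frac{r^2}{(1+K)^2}\,\omega\Big(u+\frac r{r+K}\,v\Big).\tag{A.4}$$

***The term $u$.*** With $\bar k=(1+r^2)/(1+r)$, we have the identity

$$4r^2k^2u=S^2(k^2-\delta^2)(k-\bar k)-\delta^2(S-k)^3.\tag{A.5}$$

The right-hand side is nonpositive on $[\delta,\bar k]$ and increasing on $[\bar k,S]$. Also $u=(1-r)/2>0$ at $k=1$. So $u$ changes sign once, at some $k_*\in[\bar k,1]$. Note that $\bar k\ge\max(r,4/5)$. Since $k\omega(k)$ is increasing,

$$\omega u\ge\rho\,\frac uk,\qquad\text{where }\rho=k_*\omega(k_*)\in[4/5,1].\tag{A.6}$$

By (A.1) and (A.5),

$$\Big\langle\frac{u_-}k\Big\rangle\le\frac3{16r^3}\Big[S^2\!\int_\delta^{\bar k}(k^2-\delta^2)(\bar k-k)\,dk+\delta^2\!\int_\delta^S(S-k)^3dk\Big]=\frac{r^3(2-r^2)}{4(1+r)^2}+\frac34r(1-r)^2 .$$

As $(1+r)^2\ge4r$, this is at most

$$N_0:=\frac{r^2(2-r^2)}{16}+\frac34r(1-r)^2\le\frac18+\frac{(1-r)(1-2r)(3r-1)}8\le\frac18+\frac1{192}.$$

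Next, (A.2) and (A.3) give

$$\langle b_1+b_2\rangle\ge1-\frac{5r^2}8+\frac{3r^4}4-\frac{r^6}8,\qquad\Big\langle\frac{b_1}k\Big\rangle=1-\frac{6r^2}5+\frac{3r^4}5,\qquad\Big\langle\frac{b_2}k\Big\rangle=\frac{3r^2-r^4}5 .$$

Therefore

$$\Big\langle\frac uk\Big\rangle\ge Q:=\frac{23}{40}-\frac{3r}5+\frac{3r^2}{20}+\frac{r^3}5-\frac{r^4}8 .$$

These polynomials satisfy

$$Q-2N_0-\frac3{40}=\frac{(1-r)(5-16r+13r^2)}{10}\ge0,\qquad Q-\frac15=\frac{(1-r)(15-9r-3r^2+5r^3)}{40}\ge0 .$$

So $Q\ge2N+3/40$ for $N=\max(N_0,1/16)$. By (A.6),

$$\langle\theta\omega u\rangle\ge\rho\big[\theta_1Q-(\theta_0-\theta_1)N\big]\ge\rho\Big[\Big(3N+\frac3{40}\Big)\theta_1-N\theta_0\Big].\tag{A.7}$$

***The term $v$ on $k\ge r$.*** The function $b_2$ is decreasing in $k$ and positive at $k=1$. Thus $v\le0$ for $k<r$. On $k\ge r$, the function $v$ changes sign at most once, from positive to negative. By (A.3), $\langle b_2\rangle\le r^2/2$. By (A.2), $\langle b_2k\rangle=r^2/5+18r^4/35-r^6/35$. Hence

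$$\langle b_2(k-r)\rangle\ge r^2\Big(\frac15-\frac r2+\frac{17r^2}{35}\Big)>0,$$

and so $\langle v\mathbf 1_{k\ge r}\rangle\ge\langle v\rangle>0$. Since $\theta\omega$ is nonincreasing, comparison with its value at the change of sign yields

$$\langle\theta\omega v\mathbf 1_{k\ge r}\rangle\ge0.\tag{A.8}$$

***The term $v$ on $k<r$.*** This range is empty unless $r>1/2$. In that case set $\zeta=(1-r)/r\in(0,1)$. By (A.1),

$$\begin{aligned}\Big\langle\frac{|v|}k\mathbf 1_{k<r}\Big\rangle&\le\frac{3(1-r)}{4r^4}\int_{1-r}^r\Big[\big(r^2-\tfrac12\big)_+k^2+\frac{1-r^2}2\Big](r-k)\,dk\\&\le\frac{(1-r)(r^2-\frac12)_+}{16}+\frac3{16}\,r(1-r^2)\,\zeta(1-\zeta^2)^2 .\end{aligned}$$

On $[0,1]$ we have $(1-r)(r^2-\frac12)\le\frac1{25}$, $r(1-r^2)\le\frac25$ and $\zeta(1-\zeta^2)^2\le\frac3{10}$. The last expression is therefore at most $1/40$. Since $\omega\le\rho/k$ for $k<r\le k_*$,

$$\langle\theta\omega v\mathbf 1_{k<r}\rangle\ge-\rho\,\theta_0/40.\tag{A.9}$$

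***Conclusion.*** Combining (A.7)–(A.9) and using $r/(r+K)\le1$, we obtain

$$\Big\langle\theta\omega\Big(u+\frac r{r+K}v\Big)\Big\rangle\ge\lambda(3\theta_1-\theta_0),\qquad\lambda=\rho\Big(N+\frac1{40}\Big)\in[0.07,\,0.16].$$

By (A.4), this proves Lemma 2.2. ∎

## Appendix B. The case of weak damping

We prove Theorem 1.6. Assume $a\le1$ and $\Theta\le1$, and let $G$ be a Batchelor profile with $\int G=1$. By Theorem 1.3, $0<s<4$. All constants in this appendix are absolute.

*Step 1: bounds independent of $a$.* By (3.2), $\mu_k^4\le Ck^2(1+a\mu_k)$. Hence

$$\mu_k\le C\big(k^{1/2}+a^{1/3}k^{2/3}\big).\tag{B.1}$$

In particular, $F(k_2)\ge1/2$ for some absolute constant $k_2$. We split $\Lambda(p)$ into three parts.

- The range $q\le p$ contributes at most $8p^2$ in absolute value.
- For $p<q\le a^{-2}$, we have $|\int_{-1}^1B\,d\xi|\le p^2$ by (A.3). Also $|B|\le4pq$ and $0\le1-\theta\le3a\mu_{2q}\le Caq^{1/2}$. By (B.1), this range contributes at most $p^2+Cap\int_0^{a^{-2}}q^{3/2}G(q)\,dq\le p^2+Cp$.
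- The remaining range contributes at most $Cpa^{-1}\int_{a^{-2}}^\infty\mu_qq^{-2}dq\le Cp$, again by (B.1).

So $|\Lambda(p)|\le C(p+p^2)$. Since $Z$ is nondecreasing and $s>0$, comparison with points of $(k_2,k_2+1)$ gives $G\le C$ on $(0,k_2]$. Together with $F(k_2)\ge1/2$, this implies

$$\iint_{q<p<k_2}(p-q)\,G(p)G(q)\,dq\,dp\ge c.\tag{B.2}$$

*Step 2: the moment of order $-3$.* We have $G(k)=O(\min(k^4,k))$. Formula (2.5) therefore extends to $\psi=k^{-3}$, by Tonelli's theorem for the gain term and by (2.3) and (3.4) for the loss term. With $r=q/p$ and the notation of Appendix A, equation (1.4) gives

$$\beta(2-s)\int\frac{G(k)}{k^3}\,dk=\frac43\iint_{q<p}\frac{G(p)G(q)}p\,\Big\langle\theta\Big(\frac{b_1+b_2}{k^3}-b_1-\frac{b_2}{r^3}\Big)\Big\rangle\,dq\,dp.\tag{B.3}$$

By (A.2), $\langle(b_1+b_2)k^{-3}\rangle=1$. By (A.3), $\langle b_2\rangle\ge0$. The coefficient of $k^{-2}$ in $b_1+r^{-3}b_2$ is nonnegative, so (A.3) also gives

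$$\langle b_1+r^{-3}b_2\rangle-1\ge\frac{(1-r)(3+3r+4r^2-4r^3-4r^4+r^5+r^6)}{8r}\ge\frac{1-r}4 .$$

Since $\mu_k\le k$, we have $\theta_1\le\theta\le1$ with $\theta_1=1/(1+4ap)$. Both $\theta$ and $b_2$ are nonincreasing in $k$, so Chebyshev's integral inequality gives $\langle\theta b_2\rangle\ge\theta_1\langle b_2\rangle$. Moreover $\langle|b_1|\rangle\le6$, so $\langle\theta b_1\rangle\ge\theta_1\langle b_1\rangle-6(1-\theta_1)$. The bracket in (B.3) is therefore at most

$$7(1-\theta_1)-\theta_1\frac{1-r}4\le28ap-\frac{p-q}{4p(1+4p)} .$$

By (B.2), the right-hand side of (B.3) is at most $Ca-c$. This is negative for $a\le a_0$ if $a_0$ is small enough, and then $s>2$. Hence $s_*>2$, and Theorem 1.4 gives the remaining assertions. ∎
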